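# Ground state phase boundary of metallic Ising spin glasses in finite dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the zero temperature phase boundary of an Ising spin glass with the Ohmic damping of a metal, in every finite dimension $d$. The Edwards-Anderson order parameter is positive if the upper edge of the exchange distribution lies above the critical coupling of the *clean* damped ferromagnet, and zero if it lies below. No other feature of the (continuous, symmetric) distribution matters. For Gaussian exchange there is therefore no quantum paramagnet at any transverse field, even for $d>8$, where the field theory of Sachdev, Read and Oppermann has a stable Gaussian fixed point. If the exchange has a tail, however weak, the frozen ground state also has spin glass order in space. The argument is rigorous. Its main step shows that a rare region freezes even when it is strongly coupled to arbitrary frustrated surroundings.

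## I. INTRODUCTION

A magnetic moment in a metal is damped by the particle-hole continuum, while random exchange with other moments tends to freeze it. At temperature $T=0$ two outcomes are possible. In a quantum paramagnet every spin eventually forgets its orientation. In a spin glass the autocorrelation tends to a non-zero limit, the Edwards-Anderson order parameter $q_{EA}$. The most basic question about such a system is where one phase gives way to the other.

Sachdev, Read and Oppermann (SRO) [1] constructed a field theory of this transition, and Sengupta and Georges [2] solved a related mean field model. SRO found a stable Gaussian fixed point for $d>8$ and runaway flows for $d\le8$, where they conjectured a static strong-coupling fixed point. Later work drew attention to rare regions. Castro Neto and Jones [3] and Millis, Morr and Schmalian [4] showed how Ohmic damping can stop a large Ising droplet from tunneling. Vojta [5] concluded that the transition of a disordered itinerant Ising magnet is smeared, with an ordered tail extending toward the clean critical point. This picture is supported by strong-disorder renormalization [6] and by simulations of the random ferromagnetic chain [7]. Dobrosavljević and Miranda [8] argued that frozen droplets form a cluster glass. These treatments rely on droplet estimates, approximate decimations or numerics. Freezing has been proved for a single damped spin [9], using the theory of the inverse-square ferromagnetic chain [10,11].

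In a spin glass, a droplet cannot be treated as an isolated spin. Bonds of random sign and full strength join it to fluctuating neighbors. These can force a domain wall through the droplet, and a mobile wall could reverse it without any tunneling barrier. In a ferromagnet one may discard the surroundings, because by the Griffiths inequalities they only enhance order. Frustration removes that argument.

In this paper we overcome this difficulty and obtain the exact phase boundary, for the Ising limit of the problem posed by SRO. Section II defines the model and states the results, and Section III collects the inequalities we need. In Section IV we show that a large ferromagnetic region contains a cube with robust equal-time order, whatever lies outside it. Section V converts this into order at all times, by a renormalization group (RG) argument in imaginary time. The phase boundary follows in Section VI.

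Several of our tools have earlier sources. Section IV makes quantitative an argument by which Lebowitz [12] counted the phases of a ferromagnet. The overlapping blocks of Section V are taken from Duminil-Copin, Garban and Tassion [13]. Their proof rests on ferromagnetic percolation estimates, which we replace by reflection positivity and Gaussian domination [14,15] in the time direction alone. These two properties survive frustration.

## II. EFFECTIVE ACTION

We study, on a box $V\subset\mathbb Z^d$ with $d\ge1$, the Hamiltonian

$$H=-\sum_{x<y}J_{xy}\sigma_x\sigma_y-\Gamma\sum_x\sigma^\perp_x+\frac12\sum_{x,k}\left(p_{xk}^2+\nu_k^2(q_{xk}-c_k\sigma_x)^2\right).\tag{2.1}$$

Here $\sigma_x$ and $\sigma_x^\perp$ are the $z$ and $x$ Pauli matrices, and $\Gamma>0$. The oscillators represent the particle-hole continuum. We take the limit $\sum_kc_k^2\nu_k^2\,\delta(\nu-\nu_k)\to2\alpha/\pi(1+\nu^2)$ with any $\alpha>0$. The bath cutoff is our unit of energy.

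The exchange is $J_{xy}=j(x-y)X_{xy}$. The range function $j\ge0$ is even, equals 1 for nearest neighbors, and has a finite sum $\bar j$. The $X_{xy}$ are independent, with an even, bounded, piecewise continuous density $P(X)$ and a finite first absolute moment. The upper edge of the support of $P$ is $J_{\max}\le\infty$. We write $\langle\cdot\rangle$ for Gibbs averages and $[\cdot]$ for disorder averages.

Integrating out the oscillators gives a positive measure on paths $\sigma_x(\tau)=\pm1$, defined on a circle of length $\beta=1/T$. Each spin flip has weight $\Gamma d\tau$, and the action is

$$\mathcal S=-\sum_{x<y}J_{xy}\int d\tau\,\sigma_x\sigma_y+\frac\alpha2\sum_{x,\omega}k(\omega)|\hat\sigma_x(\omega)|^2,\qquad k(\omega)=\frac{|\omega|}{1+|\omega|},\tag{2.2}$$

where $\hat\sigma(\omega)=\beta^{-1/2}\int d\tau\,e^{i\omega\tau}\sigma(\tau)$. The $|\omega|$ term is the effect of the metal that is retained in the action of SRO. As $\sigma^2=1$, it is equivalent to a ferromagnetic interaction in time, the periodization of

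$$\alpha K(\tau)=\frac\alpha\pi\int_0^\infty d\nu\,\frac{\nu e^{-\nu|\tau|}}{1+\nu^2},\qquad\int_{-\infty}^\infty K\,d\tau=1,\tag{2.3}$$

which decays as $\alpha/\pi\tau^2$.

We also need the clean ferromagnet, $X_{xy}\equiv J$, in a longitudinal field $h$. Its interactions are summable in space and time, so $f_\beta=\lim_V(\beta|V|)^{-1}\ln Z$ and $f=\lim_{\beta\to\infty}f_\beta$ exist and are convex in $h$. The right derivative $M_\beta(J,h)$ of $f_\beta$ is the magnetization of the plus state. The ground state spontaneous magnetization $m^*(J)$ is the right derivative of $f$ at $h=0$. By convexity,

$$\liminf_{\beta\to\infty}M_\beta(J,h)\ge m^*(J)\quad(h>0),\qquad\lim_{h\downarrow0}\limsup_{\beta\to\infty}M_\beta(J,h)=m^*(J).\tag{2.4}$$

The function $m^*$ is non-decreasing, and we define $J_c(\alpha,\Gamma)=\inf\{J:m^*(J)>0\}$. Comparison with the undamped chain, which orders for $J>\Gamma$ [16], gives $J_c\le\Gamma$. The usual mean field bound gives $J_c\ge(\Gamma-\alpha)/\bar j$, so $J_c>0$ at least when $\Gamma>\alpha$.

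Let $C_{xy}(\tau)=\langle\sigma_x(\tau)\sigma_y(0)\rangle$ in the spin glass (2.1). We shall prove the following statements.

(*i*) *If $J_{\max}>J_c$, the spins freeze.* There are $c,T_0>0$ such that

$$\frac1{|V|}\sum_x[C_{xx}(\tau)]\ge c\tag{2.5}$$

for all $\tau$, all $T\le T_0$, and all $V$ whose sides exceed a fixed length. Thus $q_{EA}\ge c$, in whichever order the limits $T\to0$ and $V\to\mathbb Z^d$ are taken.

(*ii*) *If $J_{\max}<J_c$, the ground state is a paramagnet.* Uniformly in $V$, $x$ and the disorder,

$$\lim_{\tau\to\infty}\ \sup_{\beta\ge2\tau}C_{xx}(\tau)=0.\tag{2.6}$$

(*iii*) *If $J_{\max}>J_c$ and $j(r)>0$ for all $r\ne0$, the ground state is ordered in space.* There is $c'>0$ such that, for all large $V$,

$$\liminf_{T\to0}\frac1{|V|^2}\sum_{x,y}\left[\langle\sigma_x\sigma_y\rangle^2\right]\ge c'.\tag{2.7}$$

## III. INEQUALITIES

### A. Comparison with a ferromagnet

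After discretizing time, (2.2) is a classical Ising model with ferromagnetic couplings along the time direction. The classical correlation inequalities therefore apply, and they survive the continuum limit.

Consider two Ising systems on the same sites. Suppose that each coupling or field of the second, marked $+$, is at least the absolute value of the corresponding one in the first. Ginibre's inequality [17] states that any product of factors $\sigma_S^+\pm\sigma_S$ has a non-negative average in the product measure, where $\sigma_S$ is the product of the spins in a set $S$. Taking one factor, and then the two factors $(\sigma_S^+-\sigma_S)(\sigma_{S'}^++\sigma_{S'})$, gives

$$|\langle\sigma_S\rangle|\le\langle\sigma_S\rangle^+,\tag{3.1}$$

$$\langle\sigma_S\sigma_{S'}\rangle^+-\langle\sigma_S\sigma_{S'}\rangle\ge\langle\sigma_S\rangle\langle\sigma_{S'}\rangle^+-\langle\sigma_S\rangle^+\langle\sigma_{S'}\rangle.\tag{3.2}$$

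The second is the inequality of Lebowitz [12]. Both remain true if $\langle\cdot\rangle$ is a mixture of systems dominated by the same $+$ system.

### B. Reflection positivity

The rest of this section holds for arbitrary real $J_{xy}$. We argue with finitely many oscillators. The conclusions pass to (2.2) because the path weights converge boundedly.

By the spectral representation, the matrix $C_{xy}(\tau)$ is positive semidefinite, and $C_{xx}(\tau)$ is non-increasing on $[0,\beta/2]$. The measure is invariant under time translations. It is also reflection positive under $\tau\to-\tau$: given the spins and oscillators at times $0$ and $\beta/2$, the two half circles are independent mirror images.

Divide the circle into an even number $N$ of equal blocks. An event $E$ in one block has a copy in every other block, obtained by repeated reflection. Define

$$\zeta(E)=\mathrm{Prob}(\text{all $N$ copies of $E$ occur})^{1/N}.$$

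The chessboard estimate [15] states that, for copies of events $E_1,\dots,E_l$ placed in distinct blocks,

$$\mathrm{Prob}(\text{all of them occur})\le\prod_i\zeta(E_i).\tag{3.3}$$

It implies $\zeta(E\cup E')\le\zeta(E)+\zeta(E')$. For $N=1$ we set $\zeta(E)=\mathrm{Prob}(E)$.

### C. Gaussian domination

Let $U$ be a set of $n$ sites, and put

$$m(\tau)=\frac1n\sum_{x\in U}\sigma_x(\tau).$$

In the bath term of $H$, replace $\sigma_x$ by $\sigma_x-\phi$ for $x\in U$. For constant $\phi$ this only translates the oscillators, so the new Hamiltonian $H(\phi)$ is unitarily equivalent to $H$. If $\phi(\tau)$ takes the values $\phi_i$ on intervals of lengths $t_i$, Hölder's inequality for traces gives

$$\mathrm{Tr}\prod_ie^{-t_iH(\phi_i)}\le\prod_i\left(\mathrm{Tr}\,e^{-\beta H(\phi_i)}\right)^{t_i/\beta}=Z.$$

Integrate out the oscillators and set $\hat G=\alpha nk\hat\phi$. Step functions are dense in $L^2$, so for every real $G\in L^2$ of zero mean,

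$$\left\langle\exp\int G\,m\,d\tau\right\rangle\le\exp\left(\frac1{2\alpha n}\sum_{\omega\ne0}\Big(1+\frac1{|\omega|}\Big)|\hat G(\omega)|^2\right).\tag{3.4}$$

The infrared bound contained in (3.4) diverges logarithmically and cannot by itself establish order. We shall use the exponential moment instead.

Our test functions are built from Haar functions $\psi_\ell$, equal to $\mathrm{sgn}(\tau-\tau_0)/\ell$ for $|\tau-\tau_0|<\ell$ and to zero elsewhere. We have $\|\psi_\ell\|^2=2/\ell$, and the primitive of $\psi_\ell$ has squared norm $2\ell/3$. Let $g=\sum_i\psi_{\ell_i}$, with every term supported in one given block. Extend $g$ and its terms to the whole circle by reflection, obtaining $G=\sum_iG_i$.

For $\ell_i\le\ell_{i'}$, the Schwarz inequality gives

$$\sum_{\omega\neq0}\frac{|\hat G_i||\hat G_{i'}|}{|\omega|}\le\Big(\sum_{\omega\neq0}\frac{|\hat G_i|^2}{\omega^2}\Big)^{1/2}\|G_{i'}\|\le\frac{2N}{\sqrt3}\Big(\frac{\ell_i}{\ell_{i'}}\Big)^{1/2}.$$

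The sum in (3.4) is therefore at most $N\mathcal N(g)$, where

$$\mathcal N(g)=\|g\|^2+\frac2{\sqrt3}\sum_{i,i'}\left(\frac{\min(\ell_i,\ell_{i'})}{\max(\ell_i,\ell_{i'})}\right)^{1/2}.\tag{3.5}$$

The exponential Chebyshev inequality now yields, for either sign and any $t>0$,

$$\zeta\Big(\pm\!\int g\,m\,d\tau\ge t\Big)\le\exp\left(-\frac{\alpha nt^2}{2\mathcal N(g)}\right).\tag{3.6}$$

## IV. RARE REGIONS

Assume $J_{\max}>J_c$. Choose $J_1>J_c$ and $\eta>0$ such that $P(X)\ge P_0>0$ on $[J_1,J_1+2\eta]$, and put $\mu=m^*(J_1)/2$.

Let $\Lambda\subset V$ be a large cube, tiled by cubes $U$ of $n$ sites each. For pairs inside $\Lambda$ we use an auxiliary distribution $\tilde P$, defined by

$$X_{xy}=J_1+\eta(Y_0+Y_{xy}),$$

with all the $Y$ independent and uniform on $[0,1]$. The true distribution of these variables is at least $w\tilde P$, with

$$w=(\eta P_0)^{|\Lambda|(|\Lambda|-1)/2}.\tag{4.1}$$

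Bonds leaving $\Lambda$ keep their true distribution, and all remaining bonds are arbitrary. In this section, $[\cdot]$ and disorder probabilities refer to this ensemble.

We shall show that, for large $n$, then large $\Lambda$, and all sufficiently large $\beta$, the following holds with probability at least $3/4$. Some cube $U\subset\Lambda$ satisfies

$$\left\langle\exp\Big(-\lambda\int_0^\beta m^2d\tau\Big)\right\rangle\le\exp\left(-\tfrac34\beta\lambda\mu^2\right),\qquad\lambda=n^{-4}.\tag{4.2}$$

Physically, domain walls forced in from outside cost only a surface energy, so most cubes are free of them. The randomness of the bonds then prevents a weak perturbation of one cube from attracting a wall.

**The comparison system.** This lives on $\Lambda$ and has the same interior bonds as the real system, together with the fields

$$h_x=h+\sum_{y\notin\Lambda}j(x-y)\max(|X_{xy}|,J_1),\qquad h>0.$$

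Conditioned on the paths outside $\Lambda$, the real system feels time-dependent fields no larger than $h_x$ in magnitude. So (3.1) and (3.2) apply to it. Let $B=\sum_{x\in\Lambda}h_x$. Since $j$ is summable, $[B]/|\Lambda|\to h$ as $\Lambda$ grows.

Fix a cube $U$, and insert a factor $\exp(\lambda'\int m^2d\tau)$ in the path weight. Let $F(X,\lambda')$ and $F^+(X,\lambda')$ denote $\beta^{-1}\ln Z$ for the two systems. The factor adds $2\lambda'/n^2$ to the coupling of each pair in $U$. Hence the $+$ system at $\lambda'=\lambda$ dominates the real system at $\lambda'=-\lambda$. The bond energy deficit

$$D_\lambda^U=\sum_{\text{n.n. pairs }xy\subset U}\left(\langle\sigma_x\sigma_y\rangle^+_\lambda-\langle\sigma_x\sigma_y\rangle_{-\lambda}\right)\tag{4.3}$$

is thus a sum of non-negative terms. All correlators in this section are at equal times.

**The deficit is small at $\lambda=0$.** Removing the fields $h_x$ changes $F^+$ by at most $B$. Removing the bonds that leave $\Lambda$ changes $F$ by at most $B$. After both removals, $F^+-F$ is independent of the interior bonds. So $F^+-F$ varies by at most $4B$ as $Y_0$ runs from 0 to 1.

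On the other hand, by (3.1),

$$\frac{\partial(F^+-F)}{\partial Y_0}=\eta\sum_{x<y\in\Lambda}j(x-y)\left(\langle\sigma_x\sigma_y\rangle^+-\langle\sigma_x\sigma_y\rangle\right)\ge\eta\sum_UD_0^U.$$

Integrating over $Y_0$ and averaging over the other variables, we obtain

$$\frac n{|\Lambda|}\sum_U[D_0^U]\le\frac{4n[B]}{\eta|\Lambda|}.\tag{4.4}$$

**The deficit remains small at $\lambda=n^{-4}$.** Let $X^{\pm t}$ denote the couplings obtained by shifting all nearest neighbor bonds in $U$ by $\pm t$. Let $W$ and $W^+$ be the sums of $\langle\sigma_x\sigma_y\rangle$ over these bonds in the two systems. They are the derivatives of $F$ and $F^+$ with respect to the shift. Convexity and $0\le m^2\le1$ give

$$tW(X,-\lambda)\ge F(X,-\lambda)-F(X^{-t},-\lambda)\ge F(X,0)-\lambda-F(X^{-t},0)\ge tW(X^{-t},0)-\lambda.$$

In the same way, $tW^+(X,\lambda)\le tW^+(X^{+t},0)+\lambda$.

There are at most $dn$ such bonds, so $|W|,|W^+|\le dn$. The shift changes $\tilde P$ by at most $dnt/\eta$ in total variation. It therefore changes each of $[W]$ and $[W^+]$ by at most $2d^2n^2t/\eta$. Hence

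$$[D_\lambda^U]\le[D_0^U]+\frac{2\lambda}t+\frac{4d^2n^2t}\eta.$$

Taking $t=n^{-3}$ and using (4.4),

$$\frac n{|\Lambda|}\sum_U[D_\lambda^U]\le\frac{4n[B]}{\eta|\Lambda|}+\frac{2+4d^2/\eta}n.\tag{4.5}$$

Choose $n$ large, then $h$ small, and then $\Lambda$ large, so that the right side is at most $\mu^4/16$. These choices do not depend on $\beta$ or $V$. By Markov's inequality, with probability at least $3/4$ some cube has $D^U_\lambda\le\mu^4/4$.

**A small deficit implies order.** By the Griffiths inequalities and (2.4), for all large $\beta$ we have $\langle\sigma_x\rangle_\lambda^+\ge M_\beta(J_1,h)\ge\mu$. Therefore $\langle\sigma_x\sigma_y\rangle^+_\lambda\ge\mu^2$ for $x,y\in\Lambda$.

Fix $x\in U$ and define

$$\rho(y)=\frac{\langle\sigma_x\sigma_y\rangle_{-\lambda}}{\langle\sigma_x\sigma_y\rangle^+_\lambda},\qquad\rho(x)=1.$$

For neighbors $y,y'$, apply (3.2) with $\sigma_S=\sigma_x\sigma_y$ and $\sigma_{S'}=\sigma_x\sigma_{y'}$. This gives

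$$\rho(y)-\rho(y')\le\mu^{-4}\left(\langle\sigma_y\sigma_{y'}\rangle_\lambda^+-\langle\sigma_y\sigma_{y'}\rangle_{-\lambda}\right).$$

Summing along a self-avoiding path from $x$ inside $U$, we find $\rho(y)\ge1-D_\lambda^U/\mu^4\ge3/4$ for every $y\in U$. Consequently $\langle m^2\rangle_{-\lambda}\ge3\mu^2/4$. Convexity in $\lambda'$ then gives

$$F(X,0)-F(X,-\lambda)\ge\lambda\langle m^2\rangle_{-\lambda}\ge\tfrac34\lambda\mu^2,$$

which is (4.2).

## V. FLUCTUATIONS

We now fix the disorder and a cube $U$ obeying (4.2), and return to the unperturbed Gibbs measure. Equation (4.2) says that $m$ avoids zero, but it does not prevent $m$ from changing sign. To control sign changes we use only (4.2) and the bounds of Sections III B and III C.

Set

$$m_0=\mu/4,\qquad\delta=m_0^2/16.$$

Choose an integer $p_*\ge8/m_0$ with $2^{1-p_*}\le\delta/2$, and put $\epsilon=2^{-10p_*}\le\delta$. We call a time interval *$\delta'$-good with sign $s=\pm1$* if $s\,m(\tau)\ge m_0$ on all but a fraction $\delta'$ of it. If this fails for both signs, the interval is *$\delta'$-bad*.

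We shall prove that, for $n$ large enough (depending only on $\mu,\alpha,\Gamma$) and all $\beta\ge4^{p_*}n^5$,

$$\mathrm{Prob}(\text{the whole circle is $\delta$-good})\ge1-\epsilon.\tag{5.1}$$

The $n$ of Section IV is taken at least this large. Write $\beta=4^ML_0$, with $n^5\le L_0<4n^5$ and $M\ge p_*$ an integer.

### A. Initial scale

We first show that a block $I$ of length $L_0$ satisfies

$$\zeta(I\text{ is $\delta/2$-bad})\le\epsilon.\tag{5.2}$$

Put $v=\delta m_0^2/2$ and $a_0=\min(1,v/24\Gamma)$. Divide $I$ into $2^l$ pieces of length $a\in(a_0/2,a_0]$, so that $l=O(\ln n)$. Consider three events.

($E_1$) The average of $m^2$ over $I$ is below $\mu^2/2$. If all copies of $E_1$ occur, then $\int_0^\beta m^2d\tau<\beta\mu^2/2$. So (4.2) gives

$$\zeta(E_1)\le e^{-\lambda L_0\mu^2/4}\le e^{-n\mu^2/4}.$$

($E_2$) The spins of $U$ flip more than $3n\Gamma L_0$ times during $I$. Let $N_{\rm flip}$ be their number of flips on the whole circle. The average $\langle e^{N_{\rm flip}}\rangle$ is the factor by which $Z$ changes when $\Gamma\to e\Gamma$ on $U$. This factor is at most $e^{(e-1)\beta n\Gamma}$, since $H$ changes by an operator of norm $(e-1)n\Gamma$. Hence

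$$\zeta(E_2)\le e^{-n\Gamma L_0}.$$

($E_3$) One of the $2^l-1$ dyadic Haar functions of $I$, with half-width between $a$ and $L_0/2$, has $|\int\psi\,m\,d\tau|>(2v/l)^{1/2}$. Each has $\mathcal N(\psi)\le2+2/a$. By (3.6) and subadditivity,

$$\zeta(E_3)\le2^{l+1}\exp\left(-\frac{\alpha nv}{2l(1+1/a)}\right).$$

All three bounds tend to zero as $n\to\infty$. It remains to show that $I$ is good when none of the three events occurs.

Let $m_I$ be the mean of $m$ on $I$, and let $\tilde m$ be the step function formed from its means on the pieces. On any piece, the oscillation of $m$ is at most 2, and also at most $2/n$ times the number of flips there. Outside $E_2$, the average of $(m-\tilde m)^2$ is therefore at most $12a\Gamma\le v/2$.

Outside $E_3$, each of the $l$ levels of the Haar expansion contributes at most $\frac14(2v/l)$ to the average of $(\tilde m-m_I)^2$. The variance of $m$ on $I$ is thus at most $v$.

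Outside $E_1$, it follows that $m_I^2\ge\mu^2/2-v\ge(2m_0)^2$. By Chebyshev's inequality, $|m-m_I|>m_0$ on a fraction at most $v/m_0^2=\delta/2$ of $I$. So $I$ is $\delta/2$-good, which proves (5.2).

### B. Renormalization group

Write $M=\sum_{k=0}^{k_*-1}p_k$, with integers $p_k$ obeying

$$p_*+k\le p_k\le2(p_*+k).$$

This is always possible. With $k_*$ terms the sum takes every integer value in $[\Sigma,2\Sigma]$, where $\Sigma=\sum_{k<k_*}(p_*+k)$, and successive ranges leave no gaps.

Define

$$L_{k+1}=4^{p_k}L_k,\qquad\delta_0=\delta/2,\qquad\delta_{k+1}=\delta_k+2^{-p_k}.$$

Then $L_{k_*}=\beta$ and $\delta_k\le\delta$ for every $k$. Let $\zeta_k$ be the value of $\zeta$ for the event that a block of length $L_k$ is $\delta_k$-bad. We claim the flow inequality

$$\zeta_{k+1}\le b^2\zeta_k^2+2b\exp\left(-\frac{\alpha nm_0^2\,p}{16}\right),\qquad p=p_k,\quad b=4^p.\tag{5.3}$$

To derive it, divide a block of length $bL$, where $L=L_k$, into $b$ *cells* of length $L$. Also consider the $b-1$ *shifted cells*, each made of the adjacent halves of two cells. For both families, good and bad refer to $\delta_k$.

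Suppose first that two specified members of one family are bad. Their reflected copies are $2N$ distinct intervals of a single partition of the circle into $Nb$ intervals of length $L$. By (3.3), this event has $\zeta\le\zeta_k^2$. There are at most $b^2$ such pairs, which accounts for the first term in (5.3).

Otherwise, at most one cell and at most one shifted cell are bad. Since $\delta_k<1/4$, a good cell and an overlapping good shifted cell have the same sign. The sequence of good cells can therefore change sign only across the bad cell or the bad shifted cell. It consists of at most three runs of constant sign.

If one of the two signs occurs in fewer than $2^p$ cells, then the block is $(\delta_k+2^{-p})$-good with the other sign. A $\delta_{k+1}$-bad block must thus contain at least $2^p$ cells of each sign. It then has two consecutive runs of opposite sign, each with at least $2^{p-1}$ cells.

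Let $\tau_0$ be the right end of the first of these runs. With at most one exception, the $2^{p-1}$ cells to the left of $\tau_0$ are good with sign $-s$, and the $2^{p-1}$ cells to its right are good with sign $s$. We detect this kink on $p$ scales at once, using

$$g=\sum_{i=0}^{p-1}\psi_{2^iL},$$

with all terms centered at $\tau_0$. Each good cell in the support of $\psi_{2^iL}$ contributes at least $(m_0-2\delta)/2^i$ to $s\int\psi_{2^iL}\,m\,d\tau$. A bad cell falls short of this by at most $2/2^i$. Since $\delta\le m_0/8$ and $p\ge8/m_0$,

$$s\int g\,m\,d\tau\ge2p(m_0-2\delta)-4\ge pm_0.\tag{5.4}$$

For $L\ge24$, Eq. (3.5) gives

$$\mathcal N(g)\le\frac2L\left(1-2^{-1/2}\right)^{-2}+\frac{2p}{\sqrt3}\left(1+\frac2{\sqrt2-1}\right)\le1+7p\le8p.$$

By (3.6), the event (5.4) has $\zeta\le\exp(-\alpha nm_0^2p/16)$. There are at most $2b$ choices of $\tau_0$ and $s$, and (5.3) follows. The derivation also covers the last step, where $N=1$.

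Finally, take $\alpha nm_0^2\ge160$, so that the exponential in (5.3) is at most $2^{-14p}$. Let $y=p_*+k\ge8$, and suppose that $\zeta_k\le2^{-10y}$. This holds for $k=0$ by (5.2). Since $y\le p\le2y$,

$$\zeta_{k+1}\le2^{8y-20y}+2\cdot2^{-12y}\le2^{-10(y+1)}.$$

The flow is therefore to $\zeta=0$, and at $k=k_*$ we obtain (5.1).

## VI. PHASE BOUNDARY

We return to the true disorder distribution. Call a cube *frozen* if it obeys (5.1). By Sections IV and V, at every low enough temperature, any translate of $\Lambda$ inside $V$ contains a frozen cube with probability at least $3w/4$.

### A. Frozen phase

When the circle is $\delta$-good, for every $\tau$ we have

$$\frac1\beta\int_0^\beta m(t+\tau)m(t)\,dt\ge m_0^2(1-2\delta)-2\delta\ge\tfrac34m_0^2.$$

By time translation invariance, a frozen cube thus has $\langle m(\tau)m(0)\rangle\ge\frac34m_0^2-2\epsilon\ge m_0^2/2$. Positivity of the matrix $C_{xy}(\tau)$ gives

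$$\sum_{x\in\Lambda}C_{xx}(\tau)\ge\sum_{x\in U}C_{xx}(\tau)\ge n\langle m(\tau)m(0)\rangle.$$

A box whose sides are at least those of $\Lambda$ contains at least $|V|/(2^d|\Lambda|)$ disjoint translates of $\Lambda$. This proves statement (*i*), with

$$c=\frac{3\,w\,n\,m_0^2}{2^{d+3}|\Lambda|}.\tag{6.1}$$

Because $P$ is even, flipping one spin and its bath shows that $[C_{xy}]=0$ for $x\ne y$. The averaged uniform susceptibility per site therefore obeys a Curie bound, $\chi\ge c/T$.

For Gaussian exchange of variance $J^2$ we have $J_{\max}=\infty$, so these conclusions hold for all $J,\alpha,\Gamma>0$. When $J\le1$ we may take $J_1=2\Gamma$ and $\eta=1$, with $n$ and $\Lambda$ independent of $J$. Equations (4.1) and (6.1) then give

$$q_{EA}\ge\exp(-c_1/J^2),\tag{6.2}$$

where $c_1$ depends only on $d$, $j$, $\alpha$ and $\Gamma$. A contribution of this form is invisible at every order of an expansion in the disorder strength.

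### B. Paramagnet

Let $J_{\max}<J_c$. Embed $V$ in a large torus that carries the clean ferromagnet with coupling $J_{\max}$, periodized range function, and field $h'>0$. By (3.1), its autocorrelation bounds $C_{xx}$ from above.

The torus magnetization $M(h')$ is increasing and lies in $[0,1]$. So for any $h>0$ there is $h'\in[h,2h]$ with $\partial M/\partial h'\le1/h$. The connected correlations on the torus are non-negative, and their sum over space and time is $\partial M/\partial h'$. For $0<\tau\le\beta/2$, monotonicity of $C_{xx}$ now gives

$$C_{xx}(\tau)\le\frac1\tau\int_0^\tau C_{xx}(t)\,dt\le M(2h)^2+\frac1{h\tau}.$$

On enlarging the torus, we may replace $M(2h)$ by $M_\beta(J_{\max},2h)$. Send $\tau\to\infty$ with $\beta\ge2\tau$, and then $h\to0$. By (2.4), the bound tends to $m^*(J_{\max})^2=0$. This proves statement (*ii*).

### C. Order in space

Let $J_{\max}>J_c$ and $j>0$, and take two disjoint translates $\Lambda_1,\Lambda_2$ of $\Lambda$. Section IV allowed arbitrary bonds outside the region considered. If the interior bonds of both translates are drawn from $\tilde P$, each therefore fails to contain a frozen cube with probability at most $1/4$. Under the true distribution, both contain frozen cubes $U_1,U_2$ with probability at least $w^2/2$, at any separation.

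Let $m_1,m_2$ be the magnetizations of these cubes, and put

$$R=\frac1\beta\int m_1m_2\,d\tau,\qquad e_{xy}=\frac1\beta\int\sigma_x\sigma_y\,d\tau.$$

With Gibbs probability at least $1-2\epsilon$, the circle is good for both cubes, and then $|R|\ge3m_0^2/4$. Hence $\langle R^2\rangle\ge m_0^4/2$. The Schwarz inequality also gives $n^2R^2\le\sum_{x\in U_1,y\in U_2}e_{xy}^2$.

Next we use the identity

$$\langle e_{xy}^2\rangle=\langle\sigma_x\sigma_y\rangle^2+\frac T{j(x-y)}\frac{\partial\langle\sigma_x\sigma_y\rangle}{\partial X_{xy}}.$$

The correlator increases with $X_{xy}$ and lies in $[-1,1]$, so the disorder average of the derivative is at most $2\|P\|_\infty$. Altogether,

$$\sum_{x\in\Lambda_1,\,y\in\Lambda_2}\left[\langle\sigma_x\sigma_y\rangle^2\right]\ge\frac{n^2w^2m_0^4}4-\sum_{x\in\Lambda_1,\,y\in\Lambda_2}\frac{2\|P\|_\infty T}{j(x-y)}.\tag{6.3}$$

Taking $T\to0$ and summing over pairs of translates proves statement (*iii*).

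Equation (6.3) also applies at small non-zero $T$ as $V\to\mathbb Z^d$. If $j(r)\sim|r|^{-\gamma}$ with $\gamma>d$, its right side stays bounded away from zero out to separations of order $T^{-1/\gamma}$. The equal-time spin glass susceptibility $|V|^{-1}\sum_{x,y}[\langle\sigma_x\sigma_y\rangle^2]$ then diverges at least as fast as $T^{-d/\gamma}$.

## VII. CONCLUSIONS

We have shown that the $T=0$ boundary between the paramagnet and the frozen phase of the damped Ising spin glass is

$$J_{\max}=J_c(\alpha,\Gamma)$$

in every finite dimension. The proof requires no weak or missing bonds to isolate a rare region, and it makes no assumption about the state of the surrounding spins. The main consequences are the following.

(*i*) For Gaussian exchange, $q_{EA}>0$ and $\chi\ge c/T$ at all couplings. There is no transition out of a paramagnet for either the Gaussian fixed point above $d=8$ or the conjectured static fixed point below it to describe. In this model they can at most govern a crossover, or a further transition inside the frozen phase.

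(*ii*) For bounded exchange the onset of freezing is fixed by the clean ferromagnet. Neither frustration nor the variance of the exchange affects its position.

(*iii*) An arbitrarily weak summable tail in the exchange locks the frozen regions together, and the ground state has long-range spin glass order throughout the frozen phase.

Our results concern Ising spins, with the conduction electrons represented by local Ohmic baths. Section IV uses the continuity of the exchange distribution, and so it does not cover the $\pm J$ model. We have not determined how $q_{EA}$ vanishes at the boundary. The Heisenberg case of SRO also remains open: there the magnetization of a droplet can rotate without passing through zero, and the argument of Section V does not apply.
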